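\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Po}{{\cal P}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\X}{{\cal X}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\A}{{\cal A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}

\begin{document}
\title{\bf Exact asymptotics for the critical curve of continuum AB percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take independent Poisson processes of intensities $\lambda$ and $\mu$ in $\R^d$, $d\ge2$, and join points of different processes that are at most $1/2$ apart. Let $\mu_c(\lambda)$ be the critical value of $\mu$, and let $\lambda_c$ be the critical intensity of the Boolean model with radius $1/2$. We prove that
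$\mu_c(\lambda_c+\delta)=K_d(\lambda_c/\delta)^{(d+1)/2}(1+O(\delta))$
as $\delta\downarrow0$, with an explicit constant $K_d$; for instance $K_3=9$. The earlier bounds were of order $|\log\delta|$ from below and $\delta^{-2d}|\log\delta|$ from above. We also show that $\mu_c$ is a locally bi-Lipschitz involution of $(\lambda_c,\infty)$. Finally, using the recently proved Kozma--Nitzan inequality, we show that there is no infinite component on the critical curve, nor in the Boolean model at $\lambda_c$, in any dimension $d \ge 2$.
\end{abstract}

\section{Introduction and statement of results}

Continuum AB percolation, due to Iyer and Yogeshwaran \cite{IY}, describes a network of randomly placed nodes of two types, A and B, in which a signal can pass only between nearby nodes of different types. When B-nodes are plentiful, they relay signals between nearly all pairs of A-nodes that are within reach of a common point, and the model is close to ordinary continuum percolation. This paper determines how close the two thresholds are.

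Let $d\ge2$ and $r>0$. For locally finite $\X,\Y\subset\R^d$, the bipartite graph $G(\X,\Y,r)$ joins $x\in\X$ to $y\in\Y$ when their Euclidean distance $|x-y|$ is at most $r$. The one-type graph $G(\X,r)$ joins any two points of $\X$ at distance at most $r$. We write $\Po_\lambda$ and $\Q_\mu$ for independent stationary Poisson processes in $\R^d$ with intensities $\lambda$ and $\mu$. Each of $G(\Po_\lambda,\Q_\mu,r)$ and $G(\Po_\lambda,r)$ has an infinite component with probability $0$ or $1$, and in the second case we say that it {\em percolates}. The thresholds are
\begin{align*}
\mu_c(r,\lambda)&:=\inf\{\mu: G(\Po_\lambda,\Q_\mu,r)\text{ percolates}\},\\
\lambda_c(r)&:=\inf\{\lambda: G(\Po_\lambda,r)\text{ percolates}\},
\end{align*}
where $\inf\emptyset=\infty$. It is classical that $0<\lambda_c(r)<\infty$; see \cite{MR}. A dilation of space gives
\begin{equation}\label{scaling}
\lambda_c(r)=r^{-d}\lambda_c(1),\qquad
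\mu_c(r,\lambda)=(2r)^{-d}\mu_c(1/2,(2r)^d\lambda).
\end{equation}
So there is no loss in taking $r=1/2$, and we abbreviate $\lambda_c:=\lambda_c(1)$ and $\mu_c(\lambda):=\mu_c(1/2,\lambda)$.

Two A-points with a common neighbour are at most $1$ apart, so $\mu_c(\lambda)=\infty$ for $\lambda<\lambda_c$. Finiteness for all $\lambda>\lambda_c$ was shown in \cite{IY} for $d=2$ and by Penrose \cite{PenAB} for all $d\ge 2$. For small $\delta>0$ one has
\begin{equation}\label{old}
c\log(c/\delta)\le\mu_c(\lambda_c+\delta)\le C\delta^{-2d}|\log\delta|,
\end{equation}
with positive constants $c,C$. The upper bound is from \cite{PenAB}, and the lower bound is the main theorem of Dereudre and Penrose \cite{DP}. We know of no later improvement of either.

Our main result replaces \eqref{old} by an asymptotic formula. Write $\pi_k$ for the volume of the unit ball in $\R^k$ and put
$$
K_d:=\frac{d+1}{4\pi_{d-1}}\left(2d\,\Gamma\Big(\frac{d+3}{d+1}\Big)\right)^{(d+1)/2}.
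$$
Thus $K_2=3\Gamma(5/3)^{3/2}\approx2.573$ and $K_3=9$. Theorem \ref{thmain} states that
\begin{equation}\label{main}
\mu_c(\lambda_c+\delta)=K_d\Big(\frac{\lambda_c}{\delta}\Big)^{(d+1)/2}\big(1+O(\delta)\big)
\qquad\text{as }\delta\downarrow0,
\end{equation}
and that at the other end of the critical curve,
\begin{equation}\label{dual}
\mu_c(\lambda)=\lambda_c+\lambda_c\Big(\frac{K_d}{\lambda}\Big)^{2/(d+1)}+O(\lambda^{-4/(d+1)})
\qquad\text{as }\lambda\to\infty.
\end{equation}
Theorem \ref{thcurve} shows that in between, $\mu_c$ is continuous, strictly decreasing and equal to its own inverse. It follows that for {\em all} $\delta>0$,
\begin{equation}\label{alldelta}
c\le\frac{\mu_c(\lambda_c+\delta)-\lambda_c}{\max(\delta^{-(d+1)/2},\delta^{-2/(d+1)})}\le C .
\end{equation}

The lower bound in \eqref{old} implies that $\mu_c(\lambda_c)=\infty$. Dereudre and Penrose remark that if percolation of $G(\Po_\lambda,1)$ were known to imply $\mu_c(\lambda)<\infty$, one would obtain non-percolation of the Boolean model at its critical point. Theorem \ref{thcrit} supplies this implication and completes the phase diagram:
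\begin{align}
G(\Po_\lambda,\Q_\mu,1/2)\text{ percolates}&\iff\mu>\mu_c(\lambda),\label{critAB}\\
G(\Po_\lambda,1)\text{ percolates}&\iff\lambda>\lambda_c\iff\mu_c(\lambda)<\infty.\label{critBool}
\end{align}
Non-percolation of the Boolean model at $\lambda_c$ was known in the plane \cite{Alex} and in high dimensions (see \cite{HHLM}). Our proof adapts to the continuum the lattice argument of Kozma and Nitzan \cite{KN}, in the form given in \cite{OA}. It relies on a connection inequality for finite graphs that was proved in 2026 \cite{BL,OA}, which we quote from the preprint \cite{OA} as \eqref{KNineq} below. Theorems \ref{thmain} and \ref{thcurve} do not use that inequality.

Here is the idea behind \eqref{main}. Two A-points at distance $1-h$ have a common neighbour when a lens of volume about $\kappa h^{(d+1)/2}$ contains a B-point, where $\kappa$ is a constant. For large $\mu$, the links that are lost therefore have $h$ of order $\eps:=\mu^{-2/(d+1)}$. We interpolate between the AB model and a one-type model whose range is shortened so as to lose, to first order, the same mean number of links. The chance that a link is pivotal varies little with its length, so the two losses cancel in Russo's formula, and the two thresholds differ by only $O(\eps^2)$. The threshold of the shortened model is given exactly by \eqref{scaling}.

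Comparing partial derivatives to locate a threshold is the method of Aizenman and Grimmett \cite{AG}, used in the continuum in \cite{FPR,DP}. The cancellation is what yields an exact constant here. It also means that pivotal probabilities need comparing in the easy direction only, so the geometric constructions of \cite{FPR,DP} are not required.

We use three standard facts about Poisson processes, all found in \cite{LP}: the (multivariate) Mecke formula, the Harris--FKG inequality, and the formula expressing a derivative in the intensity as the integrated effect of adding one point. The closed ball with centre $x$ and radius $R$ is $B_R(x)$, and $B_R:=B_R(0)$. Given an integer $n\ge2$, a {\em crossing} in a graph embedded in $\R^d$ is a path from a vertex in $B_1$ to a vertex in $B_n^c$.

\section{Proof of the asymptotic formula}

\begin{theo}\label{thmain}
For every $d\ge2$, the expansions \eqref{main} and \eqref{dual} hold.
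\end{theo}

In this section, the constants $c,C$ and those implicit in $O(\cdot)$ depend only on $d$. Set
$$
a:=\frac{d+1}2,\qquad \kappa:=\frac{2^{1-a}\pi_{d-1}}{a},\qquad b:=\Gamma(1+1/a)\kappa^{-1/a},
$$
so that $K_d=(db)^a$. Let $L(x,y):=B_{1/2}(x)\cap B_{1/2}(y)$, and for $h\in[0,1]$ let $V(h)$ be the volume of this lens when $|x-y|=1-h$. Given $\mu\ge2$, put
$$
\eps:=\mu^{-1/a},\qquad \rho:=1-b\eps .
$$
We assume $\mu$ is large enough that $\rho\ge1/2$. A triple $(\lambda,\nu,t)$ is {\em admissible} if $\lambda_c/2\le\lambda\le2\lambda_c$, $|\nu-\mu|\le1$ and $0\le t\le1$.

Define a random graph $G_t(\X,\Y)$ with vertex set $\X$ as follows. Label each pair $\{x,y\}\subset\X$ independently as {\em relayed}, with probability $t$, or else as {\em direct}. A relayed pair is an edge if $L(x,y)\cap\Y\ne\emptyset$, and a direct pair is an edge if $|x-y|\le\rho$. Every edge has length at most $1$. We have $G_0(\X,\Y)=G(\X,\rho)$, while $G_1(\X,\Y)$ has an infinite component exactly when $G(\X,\Y,1/2)$ does.

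Let $f_t(\X,\Y)$ be the probability that $G_t(\X,\Y)$ has a crossing. It is increasing in $\X$ and $\Y$, and depends only on their points in $B_{n+1}$. Put
$$
\theta_n(\lambda,\nu,t):=\E f_t(\Po_\lambda,\Q_\nu),\qquad \theta:=\lim_{n\to\infty}\theta_n .
$$
Then $\theta$ is the probability that an infinite component has a vertex in $B_1$.

For $z\in\R^d$ let
$$
I(z):=\E\big[f_t(\Po_\lambda\cup\{z\},\Q_\nu)+f_t(\Po_\lambda,\Q_\nu\cup\{z\})-2f_t(\Po_\lambda,\Q_\nu)\big].
$$
A pair of vertices is {\em pivotal} if there is a crossing when that pair is made an edge, and none when it is made a non-edge. For $x\in\R^d$, a unit vector $u$ and $h\in[0,1)$, set $y=x+(1-h)u$ and
\begin{align*}
p(x,u,h)&:=\P[\{x,y\}\text{ is pivotal in }G_t(\Po_\lambda\cup\{x,y\},\Q_\nu)],\\
q(x,u,h)&:=\P[\{x,y\}\text{ is pivotal in }G_t(\Po_\lambda\cup\{x,y\},\Q_\nu\setminus L(x,y))].
\end{align*}

\begin{lemm}\label{lemRusso}
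The function $\theta_n$ is continuously differentiable, and
$$
\frac{\partial\theta_n}{\partial\lambda}+\frac{\partial\theta_n}{\partial\nu}=\int_{\R^d}I(z)\,dz,
\qquad
\frac{\partial\theta_n}{\partial t}=\frac{\lambda^2}{2}\int_{S^{d-1}}\int_{\R^d}\Phi(x,u)\,dx\,du,
$$
where $du$ is surface measure and
$$
\Phi(x,u):=\int_0^1\Big(\one_{\{h<b\eps\}}\,p(x,u,h)-e^{-\nu V(h)}q(x,u,h)\Big)(1-h)^{d-1}dh .
$$
\end{lemm}

\begin{proof}
Given $\X$ and $\Y$, the edges are independent, with probabilities affine in $t$. By Russo's formula, $\partial f_t/\partial t$ is the sum, over pairs $\{x,y\}\subset\X$ with $|x-y|\le1$, of the probability that the pair is pivotal multiplied by
$$
\one_{\{L(x,y)\cap\Y\ne\emptyset\}}-\one_{\{|x-y|\le\rho\}}
=\one_{\{|x-y|>\rho\}}-\one_{\{L(x,y)\cap\Y=\emptyset\}} .
$$
In particular $|\partial f_t/\partial t|\le(\#(\X\cap B_{n+1}))^2$. So the series for $\theta_n$ obtained by conditioning on the numbers of points in $B_{n+1}$ can be differentiated term by term, and $\theta_n$ is continuously differentiable.

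The first identity is the Poisson derivative formula \cite[Chapter 19]{LP}. For the second, apply the Mecke formula to the sum over pairs and write $y-x$ in polar coordinates. The event $\{L(x,y)\cap\Q_\nu=\emptyset\}$ has probability $e^{-\nu V(h)}$, and given this event, $\Q_\nu$ has the law of $\Q_\nu\setminus L(x,y)$.
\end{proof}

Each of the two weights in $\Phi$ has integral of order $\eps$. The next lemma shows that their contributions cancel to this order. We first deduce the theorem from it.

\begin{lemm}\label{lemkey}
There is a constant $C_0$, depending only on $d$, such that for all $n\ge2$ and all admissible $(\lambda,\nu,t)$,
$$
\left|\frac{\partial\theta_n}{\partial t}\right|\le C_0\eps^2\left(\frac{\partial\theta_n}{\partial\lambda}+\frac{\partial\theta_n}{\partial\nu}\right).
$$
\end{lemm}

\begin{proof}[Proof of Theorem \ref{thmain}]
Let $\lambda^*(\mu)$ be the infimum of those $\lambda$ for which $G(\Po_\lambda,\Q_\mu,1/2)$ percolates. Put $\eta:=C_0\eps^2$, and take $\mu$ so large that $\eta\le\min(1,\lambda_c/2)$ and $\rho^{-d}<3/2$. Let $\lambda\in[\lambda_c,3\lambda_c/2]$. By Lemma \ref{lemkey}, on $[0,1]$ the functions
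$$
t\mapsto\theta_n(\lambda+\eta t,\mu-\eta+\eta t,t),\qquad
t\mapsto\theta_n(\lambda-\eta t,\mu+\eta-\eta t,t)
$$
are respectively nondecreasing and nonincreasing. At $t=0$ the value of $\nu$ plays no role. Letting $n\to\infty$ gives
$$
\theta(\lambda-\eta,\mu,1)\le\theta(\lambda,\mu,0)\le\theta(\lambda+\eta,\mu,1).
$$
By \eqref{scaling}, the middle term is zero for $\lambda<\rho^{-d}\lambda_c$ and positive for $\lambda>\rho^{-d}\lambda_c$. Hence $|\lambda^*(\mu)-\rho^{-d}\lambda_c|\le\eta$. Since $\rho^{-d}=1+db\eps+O(\eps^2)$, we obtain
\begin{equation}\label{lamstar}
\lambda^*(\mu)=\lambda_c+\lambda_c(K_d/\mu)^{1/a}+O(\mu^{-2/a}).
\end{equation}
Exchanging the two types shows that $\lambda^*$ and $\mu_c$ are the same function, so this is \eqref{dual}.

For $M>0$ and $\delta\le1/(2M)$, set $\mu_\pm:=K_d(\lambda_c/\delta)^a(1\pm M\delta)^{-a}$. By \eqref{lamstar},
$$
\lambda^*(\mu_\pm)=\lambda_c+\delta\pm M\delta^2+O(\delta^2),
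$$
where the implicit constant does not depend on $M$. For a large fixed $M$ and all small $\delta$ we thus have $\lambda^*(\mu_-)<\lambda_c+\delta<\lambda^*(\mu_+)$. It follows that $\mu_+\le\mu_c(\lambda_c+\delta)\le\mu_-$, which gives \eqref{main}.
\end{proof}

We prepare the proof of Lemma \ref{lemkey} with three lemmas, in which $(\lambda,\nu,t)$ is admissible and $n\ge2$. The first concerns the volume of a lens.

\begin{lemm}\label{lemlens}
For $0\le h\le h'\le1$ we have $V(h')-V(h)\ge V(h'-h)$. Moreover,
$$
\int_0^1e^{-\nu V(h)}dh=b\eps+O(\eps^2),\qquad \int_0^1he^{-\nu V(h)}dh=O(\eps^2).
$$
\end{lemm}

\begin{proof}
The lens consists of two caps of height $h/2$, so
$$
V(h)=2\pi_{d-1}\int_0^{h/2}(s(1-s))^{a-1}ds .
$$
The integrand is increasing on $[0,1/2]$. Thus $V$ is convex with $V(0)=0$, which gives the first claim. Also $(1-h/2)^{a-1}\kappa h^a\le V(h)\le\kappa h^a$. In particular $V(h)\ge ch^a$, which gives the last estimate, and
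$$
0\le e^{-\nu V(h)}-e^{-\nu\kappa h^a}\le C\nu h^{a+1}e^{-c\nu h^a}.
$$
The right side has integral $O(\nu^{-2/a})$. Finally $\int_0^\infty e^{-\nu\kappa h^a}dh=b\nu^{-1/a}$, the range $h>1$ contributes $O(e^{-c\nu})$ to this integral, and $\nu^{-1/a}=\eps(1+O(1/\mu))=\eps+O(\eps^2)$.
\end{proof}

For $x\in\R^d$, let $G^x$ be the subgraph of $G_t(\Po_\lambda,\Q_\nu)$ induced by the vertices outside $B_2(x)$. Let $H_x$ be the event that
\begin{itemize}
\item[(i)] $G^x$ has no crossing, and
\item[(ii)] each of the sets $B_1$ and $B_n^c$ either meets $B_3(x)$ or is joined to $B_3(x)$ by a path in $G^x$.
\end{itemize}
This event is determined by $\Po_\lambda\setminus B_2(x)$, the labels of its pairs, and $\Q_\nu\setminus B_{3/2}(x)$.

\begin{lemm}\label{lemfill}
For all $x\in\R^d$ we have $\P[H_x]\le C\int_{B_5(x)}I(z)\,dz$.
\end{lemm}

\begin{proof}
Partition $\R^d$ into a grid of cubes of diameter $1/4$, and let $v$ be their volume. Call the cubes that meet $B_4(x)$ {\em cells}; they lie in $B_5(x)$. List all pairs consisting of a cell and a type (A or B). Their number $N$ is at most $C$. Let $\omega_0:=(\Po_\lambda,\Q_\nu)$. For $1\le j\le N$, if the $j$th cell contains no point of the $j$th type, obtain $\omega_j$ from $\omega_{j-1}$ by adding one such point uniformly in that cell. Otherwise let $\omega_j:=\omega_{j-1}$. Old pairs keep their labels and new pairs get independent ones.

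In $\omega_N$, two A-points in the same cell or in touching cells are at most $1/2\le\rho$ apart, and a B-point in either cell is within $1/2$ of both. So they are adjacent whatever their label, and all A-points in the cells lie in one component of $G_t(\omega_N)$. If $B_1$ or $B_n^c$ meets $B_3(x)$, then its intersection with $B_4(x)$ contains a ball of radius $1/2$, and hence a cell. Therefore (ii) implies that $G_t(\omega_N)$ has a crossing. If (i) holds and $\Po_\lambda\cap B_2(x)=\emptyset$, then $G_t(\omega_0)$ has none. By independence,
\begin{equation}\label{telescope}
e^{-2^d\pi_d\lambda}\,\P[H_x]\le\sum_{j=1}^N\E[f_t(\omega_j)-f_t(\omega_{j-1})].
\end{equation}

Consider a Poisson process of intensity $\sigma$ in a cell, to which a uniform point is added if it is empty. The resulting law has density at most $1+1/(\sigma v)$ with respect to the original law. Here $\sigma$ is $\lambda$ or $\nu$, so is bounded below, and different cells and types are independent. Hence the law of each $\omega_{j-1}$ has density at most $C$ with respect to that of $\omega_0$.

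The $j$th term of \eqref{telescope} is at most the mean increase of $f_t$ when the uniform point is added to $\omega_{j-1}$ unconditionally. This increase is nonnegative, so by the density bound its mean is at most $Cv^{-1}$ times the integral of $I$ over the $j$th cell. Summing over $j$ gives the result.
\end{proof}

Let $Z(u,h)$ be the set of $x$ for which $x+u$ is within distance $h$ of $\partial B_1\cup\partial B_n$.

\begin{lemm}\label{lemreg}
For all $x$, $u$ and $h$, we have $p(x,u,0)\le\P[H_x]$, and both $p(x,u,h)$ and $q(x,u,h)$ differ from $p(x,u,0)$ by at most
$$
C\big(h+\eps+\one_{Z(u,h)}(x)\big)\P[H_x].
$$
\end{lemm}

\begin{proof}
Let $y:=x+(1-h)u$ and $y':=x+u$. Construct the graphs
\begin{gather*}
G:=G_t(\Po_\lambda\cup\{x,y\},\Q_\nu),\qquad G':=G_t(\Po_\lambda\cup\{x,y'\},\Q_\nu),\\
G'':=G_t(\Po_\lambda\cup\{x,y\},\Q_\nu\setminus L(x,y))
\end{gather*}
with the same labels, identifying the vertex $y'$ with $y$. The pair $\{x,y\}$ is pivotal in these graphs with probabilities $p(x,u,h)$, $p(x,u,0)$ and $q(x,u,h)$ respectively.

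All three graphs induce $G^x$ outside $B_2(x)$. If the pair is pivotal in any of them, then $H_x$ occurs. Indeed (i) is clear, and for (ii) we follow a crossing through $x$ from either end until it first visits $B_3(x)$. This proves the first claim.

Let $D'$ be the event that some $w\in\Po_\lambda\cap(B_1(y)\cup B_1(y'))$ and some $z\in\{y,y'\}$ satisfy $|w-z|>\rho$ or $L(w,z)\cap\Q_\nu=\emptyset$. Off $D'$, each point of $\Po_\lambda$ is adjacent to $y$ in $G$ if and only if it is adjacent to $y'$ in $G'$. If $x\notin Z(u,h)$, then $y$ and $y'$ lie on the same side of $\partial B_1$, and of $\partial B_n$. So for such $x$, off $D'$, the pair is pivotal in both $G$ and $G'$ or in neither. The points $w,z$ in the definition of $D'$ satisfy $|w-z|\le1+h$, so the Mecke formula and Lemma \ref{lemlens} give
$$
\P[D']\le C\big((1+h)^d-\rho^d\big)+C\int_0^1e^{-\nu V(h')}dh'\le C(h+\eps).
$$

Let $D''$ be the event that some pair $\{w,w'\}\ne\{x,y\}$ of points of $(\Po_\lambda\cup\{x,y\})\cap B_1(x)$, with $|w-w'|\le1$, has no point of $\Q_\nu$ in $L(w,w')\setminus L(x,y)$. An edge of $G$ that is missing from $G''$ is relayed, and all the B-points in its lens lie in $L(x,y)\subset B_{1/2}(x)$. Hence off $D''$ the graphs $G$ and $G''$ agree, except possibly at $\{x,y\}$. If $|w-w'|=1-h'$ with $h'\ge h$, then $L(w,w')\setminus L(x,y)$ has volume at least $V(h')-V(h)\ge V(h'-h)$. At least one of $w,w'$ is a Poisson point, so by the Mecke formula
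$$
\P[D'']\le C\Big(h+\int_h^1e^{-\nu V(h'-h)}dh'\Big)\le C(h+\eps).
$$

Both $D'$ and $D''$ are determined by $\Po_\lambda\cap B_2(x)$ and $\Q_\nu\cap B_{3/2}(x)$, so their union is independent of $H_x$. For $x\notin Z(u,h)$, the three probabilities therefore differ by at most $\P[D'\cup D'']\,\P[H_x]$. For $x\in Z(u,h)$ it suffices that all three lie in $[0,\P[H_x]]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemkey}]
Put $k(h):=\one_{\{h<b\eps\}}+e^{-\nu V(h)}$. By Lemma \ref{lemlens}, $\int_0^1(h+\eps)k(h)dh\le C\eps^2$. Since $(1-h)^{d-1}=1+O(h)$, the same lemma gives the cancellation
$$
\left|\int_0^1\big(\one_{\{h<b\eps\}}-e^{-\nu V(h)}\big)(1-h)^{d-1}dh\right|\le C\eps^2 .
$$
In the definition of $\Phi$, replace both $p(x,u,h)$ and $q(x,u,h)$ by $p(x,u,0)$, and bound the error by Lemma \ref{lemreg}. This yields
\begin{equation}\label{Phibound}
|\Phi(x,u)|\le C\,\P[H_x]\Big(\eps^2+\int_0^1k(h)\one_{Z(u,h)}(x)\,dh\Big).
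\end{equation}
The part of any sphere that lies in a ball of radius $5$ has area at most that of $\partial B_5$, because surface area is monotone on convex sets. So $Z(u,h)\cap B_5(z)$ has volume at most $Ch$, uniformly in $n$, $u$ and $z$. By Lemma \ref{lemfill} and Fubini's theorem,
$$
\int_{\R^d}\P[H_x]\,dx\le C\int_{\R^d} I(z)\,dz,\qquad
\int_{Z(u,h)}\P[H_x]\,dx\le Ch\int_{\R^d} I(z)\,dz .
$$
Integrating \eqref{Phibound} now gives $\int|\Phi(x,u)|dx\le C\eps^2\int I(z)dz$ for each $u$, and Lemma \ref{lemRusso} completes the proof.
\end{proof}

\section{Proof of the regularity of the critical curve}

\begin{theo}\label{thcurve}
The function $\mu_c$ is a strictly decreasing, locally bi-Lipschitz bijection of $(\lambda_c,\infty)$ onto itself, and $\mu_c(\mu_c(\lambda))=\lambda$. Moreover, \eqref{alldelta} holds for all $\delta>0$, with positive constants depending only on $d$.
\end{theo}

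For the analogous questions in mixed bond-site percolation on a lattice, see Chayes and Schonmann \cite{CS}. Let $\psi_n(\lambda,\mu)$ be the probability that the bipartite graph $G(\Po_\lambda,\Q_\mu,1/2)$ has a crossing. It is symmetric in $\lambda$ and $\mu$. In this section $v:=2^{-d}\pi_d$.

\begin{lemm}\label{lemratio}
For all $\lambda,\mu>0$ and $n\ge2$,
$$
\lambda\frac{\partial\psi_n}{\partial\lambda}\le(2+\lambda v)\,\mu e^{\mu v}\,\frac{\partial\psi_n}{\partial\mu}.
$$
\end{lemm}

\begin{proof}
Call a location {\em A-pivotal} for $(\X,\Y)$ if $G(\X,\Y,1/2)$ has no crossing but acquires one when an A-point is added there. Define {\em B-pivotal} likewise. Let $I_A(x)$ and $I_B(x)$ be the probabilities that $x$ has these properties for $(\Po_\lambda,\Q_\mu)$. The two partial derivatives are $\int I_A$ and $\int I_B$.

Fix $x$. For $0\le s\le\mu$, let $\Q^s$ be a Poisson process, independent of $\Po_\lambda$, with intensity $s$ in $B_{1/2}(x)$ and $\mu$ elsewhere. Its law has density at most $e^{\mu v}$ with respect to that of $\Q_\mu$. Let $g(s)$ be the probability of a crossing for $(\Po_\lambda\cup\{x\},\Q^s)$. If $x$ is A-pivotal and is added, then deleting the B-points in $B_{1/2}(x)$ isolates $x$ and so destroys every crossing. Hence
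\begin{align*}
I_A(x)&\le g(\mu)-g(0)=\int_0^\mu g'(s)\,ds\\
&\le\mu e^{\mu v}\int_{B_{1/2}(x)}\P[y\text{ is B-pivotal for }(\Po_\lambda\cup\{x\},\Q_\mu)]\,dy .
\end{align*}
Let $N_y:=\#(\Po_\lambda\cap B_{1/2}(y))$, and let $E_y$ be the event that $y$ is B-pivotal for $(\Po_\lambda,\Q_\mu)$. Integrating over $x$ and using the Mecke formula, we get
\begin{equation}\label{AtoB}
\lambda\int I_A(x)\,dx\le\mu e^{\mu v}\int\E[N_y\one_{E_y}]\,dy .
\end{equation}
On $E_y$, a shortest crossing in the graph with $y$ added passes through $y$ and contains at most two neighbours of $y$. Deleting any other neighbour leaves $y$ B-pivotal. So by the Mecke formula again,
$$
\E[(N_y-2)\one_{E_y}]\le\E\sum_{x\in\Po_\lambda\cap B_{1/2}(y)}\one_{\{y\text{ is B-pivotal for }(\Po_\lambda\setminus\{x\},\Q_\mu)\}}=\lambda vI_B(y).
$$
Substituting this in \eqref{AtoB} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcurve}]
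The set $\cS$ of pairs $(\lambda,\mu)$ at which the AB model percolates is symmetric and increasing. Let $\lambda>\lambda_c$. By \eqref{main} and monotonicity, $\mu_c(\lambda)<\infty$. Also $\mu_c(\lambda_c+\delta)>\lambda$ for some $\delta>0$, so $(\lambda,\lambda_c+\delta)\notin\cS$ and $\mu_c(\lambda)>\lambda_c$.

Fix a compact interval in $(\lambda_c,\infty)$. Choose a compact rectangle in $(0,\infty)^2$ whose interior contains the closure of the graph of $\mu_c$ over this interval. By Lemma \ref{lemratio} and symmetry, there is $M$, independent of $n$, such that on the rectangle $\psi_n$ is nondecreasing in both directions $(-1,M)$ and $(1,-1/M)$. Since $\cS=\{\lim_n\psi_n>0\}$, moving in either direction within the rectangle preserves membership of $\cS$. Starting from points just above the graph, we find that for $\lambda$ and $\lambda+h$ in the interval, with $h>0$ small,
$$
h/M\le\mu_c(\lambda)-\mu_c(\lambda+h)\le Mh .
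$$
Thus $\mu_c$ is strictly decreasing and locally bi-Lipschitz.

Let $\mu=\mu_c(\lambda)$. By strict monotonicity, $(\lambda',\mu)\in\cS$ for $\lambda'>\lambda$ and $(\lambda',\mu)\notin\cS$ for $\lambda'<\lambda$. By symmetry $\mu_c(\mu)=\lambda$, and in particular $\mu_c$ is a bijection. Finally, the ratio in \eqref{alldelta} is continuous and positive, and by Theorem \ref{thmain} it has finite positive limits as $\delta\downarrow0$ and as $\delta\to\infty$.
\end{proof}

\section{Proof of non-percolation at criticality}

\begin{theo}\label{thcrit}
Let $d\ge2$. Almost surely $G(\Po_{\lambda_c},1)$ has no infinite component. For each $\lambda>\lambda_c$, the same is true of $G(\Po_\lambda,\Q_{\mu_c(\lambda)},1/2)$. Hence \eqref{critAB} and \eqref{critBool} hold.
\end{theo}

We treat the two models together. Let $\omega$ be either $\Po_\lambda$, with the adjacency rule of $G(\cdot,1)$, or the two-type Poisson process $(\Po_\lambda,\Q_\mu)$, with that of $G(\cdot,\cdot,1/2)$. For $s\in[1/2,1]$, let $\P_s$ be its law when all intensities are multiplied by $s$. We assume throughout that the graph percolates under $\P_1$, and show that it percolates under $\P_s$ for some $s<1$. At a critical point this is impossible, so the theorem follows.

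We write $S\lr T$ if some path, possibly of length zero, joins a vertex in $S$ to a vertex in $T$. The external input is the following form of the Kozma--Nitzan inequality, which is the corollary entitled ``Failure comparison'' in \cite[Section 2]{OA}; see also \cite{BL}. {\em For independent site percolation on a finite graph, with arbitrary site probabilities in $[0,1]$, any vertex $o$ and any vertex sets $\A\neq\emptyset$ and $T$ satisfy}
\begin{equation}\label{KNineq}
\P[o\lr\A,\ o\nlr T]\le\max_{z\in\A}\P[z\nlr T].
\end{equation}
The scheme of shells, seeds and block exploration used below comes from \cite{GM} and \cite[Section 4]{KN}. Defining the relay set through the interior of a shell, and the form of the exploration, follow \cite{OA}. In the continuum a cluster may come arbitrarily close to being out of range of a ball, so we measure its contact with the ball by volume rather than by a number of vertices.

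\begin{lemm}\label{lemglue}
Let $D$ be a bounded Borel set, $\xi$ a finite deterministic configuration, $o\in\xi$, $\emptyset\ne\A\subset\xi$, and $T$ a ball. Then \eqref{KNineq} holds under $\P_s$ for the graph on $\xi\cup(\omega\cap D)$.
\end{lemm}

\begin{proof}
Move each point of $\omega\cap D$ to the centre of its cube in a grid of mesh $1/k$, keeping its type, and leave $\xi$ unchanged. The result is independent site percolation on a finite graph, in which the sites of $\xi$ have probability $1$. So \eqref{KNineq} applies. Almost surely no point of $\omega\cap D$ lies on $\partial T$, or at distance exactly $1$ or $1/2$ from another vertex. Hence for all large $k$ the move changes neither the graph nor the set of its vertices in $T$. Let $k\to\infty$ and use bounded convergence.
\end{proof}

\begin{lemm}\label{lemcap}
For each $\gamma\in(0,1)$ there is $m\in\N$ such that, for every $R\ge m+16$, all $s$ close enough to $1$ (depending on $R$) and every unit vector $e$,
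$$
\P_s[B_m\lr B_{R/8}(Re)\text{ in the graph on }\omega\cap B_{R+1}]>1-\gamma .
$$
\end{lemm}

\begin{proof}
Let $e_1,\dots,e_N$ be a $(1/16)$-net of the unit sphere. The balls $B_{R/8}(Re_i)$ cover $B_{R+1}\setminus B_R$. Choose $m$ so that $B_m$ meets an infinite component with $\P_1$-probability greater than $1-\gamma^N$. When it does, the displayed event occurs for some $e_i$. By rotation invariance, the $\P_1$-probability $q$ that the displayed event fails does not depend on $e$. The Harris--FKG inequality gives $q^N<\gamma^N$. This proves the claim for $s=1$, and the probability is continuous in $s$.
\end{proof}

The next lemma allows a connection to be moved from one ball to a nearby one. Its proof closes the section.

\begin{lemm}\label{lemstep}
Let $\eta\in(0,1)$. For all large enough $R$, and all $s$ close enough to $1$ (depending on $R$), the following holds. Let $|v-v'|\le R/2$, let $D\supset B_{4R}(v)$ be a bounded Borel set, let $\xi$ be a finite configuration outside $D$, and let $o\in\xi$. Then in the graph on $\xi\cup(\omega\cap D)$,
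$$
\P_s[o\lr B_{2R}(v),\ o\nlr B_{2R}(v')]\le\eta .
$$
\end{lemm}

Call a bounded convex set $S$ {\em full} if every point of $S$ is within $1/8$ of a point of $\omega\cap S$ of each type. This is an increasing event. If $S$ is full, the graph on $\omega\cap S$ is connected. To see this, cut the segment between two vertices into steps of length at most $1/4$, and use the vertices within $1/8$ of the cut points.

\begin{proof}[Proof of Theorem \ref{thcrit}]
Choose $\alpha>0$ such that $1-2\alpha$ exceeds the critical probability of site percolation on $\Z^2$, and put $\eta:=\alpha^2/80$. Take $m$ from Lemma \ref{lemcap} with $\gamma=\eta$. Choose $R>2m+16$ and then $s<1$ so that Lemma \ref{lemstep} applies, and so that Lemma \ref{lemcap} applies with radius $4R$. We work under $\P_s$.

Regard $\Z^2$ as a subset of $\R^d$. For $i\in\Z^2$ let
$$
\Lambda_i:=10Ri+[-5R,5R)^d,\qquad M_i:=B_{2R}(10Ri).
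$$
Let $i,i'$ be neighbours, let $\xi$ be a finite configuration outside $\Lambda_i\cup\Lambda_{i'}$, and let $o\in\xi$. Twenty applications of Lemma \ref{lemstep}, along the segment from $10Ri$ to $10Ri'$, give
\begin{equation}\label{block}
\P_s[o\lr M_i,\ o\nlr M_{i'}]\le20\eta
\end{equation}
in the graph on $\xi\cup(\omega\cap(\Lambda_i\cup\Lambda_{i'}))$.

We reveal $\omega$ one block $\Lambda_i$ at a time, and write $\xi$ for the configuration revealed so far. A root $o\in\xi$ is chosen at the first step. An unrevealed site $i'$ is {\em promising} if, given $\xi$, the probability that $o\lr M_{i'}$ in the graph on $\xi\cup(\omega\cap\Lambda_{i'})$ is at least $1-\alpha$. Unrevealed blocks are independent of the past and $\xi$ only grows. So a promising site stays promising until it is revealed.

First reveal $\Lambda_0$. Let $i$ be a neighbour of $0$. Lemma \ref{lemcap}, with centre $9Ri/2$, radius $4R$ and direction $i$, shows that $\Lambda_0\lr M_i$ in the graph on $\omega\cap(\Lambda_0\cup\Lambda_i)$ with probability greater than $1-\eta$. Since $\eta<\alpha$, the event that this connection has conditional probability at least $1-\alpha$ given $\omega\cap\Lambda_0$ has positive probability. It is also increasing. By the Harris--FKG inequality, with positive probability these four events all occur and $\Lambda_0$ is full. Condition on such a value of $\omega\cap\Lambda_0$, take any of its points as $o$, and declare the site $0$ {\em good}. Its four neighbours are then promising.

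At each later step, reveal the first (in a fixed ordering) unrevealed site $i$ that has a good neighbour; stop if there is none. Declare $i$ good if, with the enlarged $\xi$,
\begin{itemize}
\item[(a)] $o\lr M_i$ in the graph on $\xi$, and
\item[(b)] every unrevealed neighbour of $i$ is promising.
\end{itemize}
Since $i$ was promising, (a) fails with probability at most $\alpha$, given the past. For each unrevealed neighbour $i'$, \eqref{block} and Markov's inequality show that the conditional probability that (a) holds but $i'$ is not promising is at most $20\eta/\alpha$. So $i$ is good with conditional probability at least $1-\alpha-80\eta/\alpha=1-2\alpha$.

By the usual comparison with the exploration of a cluster in site percolation \cite[Lemma 7.24]{Grimm}, with positive probability infinitely many sites are good. By (a), the component of $o$ is then infinite. So the graph percolates under $\P_s$.
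\end{proof}

\begin{proof}[Proof of Lemma \ref{lemstep}]
{\it Step 1: constants.} Put $\tau:=\eta/4$, $k:=\log(1/\tau)$ and $\gamma:=\tau^2/(k+1)$. Take $m$ from Lemma \ref{lemcap} for this $\gamma$.

Let $S$ be a convex set of diameter at most $4m$ that contains a ball of radius $m$. For $y\in S$, contracting $S$ towards $y$ by the factor $1/(64m)$ shows that $S\cap B_{1/16}(y)$ contains a ball of radius $1/64$. Also $S$ has a $(1/16)$-net whose size is bounded in terms of $m$ and $d$. By the Harris--FKG inequality, there is therefore $p_0>0$ such that $\P_s[S\text{ is full}]\ge p_0$ for all such $S$ and all $s\in[1/2,1]$.

Let $\beta$ be the mean number of points in a unit ball under $\P_1$, and set
$$
\chi:=(8m+1)^d,\qquad \ell:=k\chi e^{\beta}/p_0,\qquad J:=\lceil e^\ell/\tau\rceil .
$$
Let $R\ge4J+m+16$, and let $s$ be as in Lemma \ref{lemcap}. Write $T:=B_{2R}(v')$.

\smallskip
{\it Step 2: choice of a shell.} Let $U_j:=B_{2R+j}(v)$ for $0\le j\le J$. Consider the component of $o$ after the vertices in $U_j$ are deleted. Let $N_j$ be the set of locations in $U_j$ (with their types) at which a vertex would be adjacent to this component, and let $\sigma_j$ be the intensity measure of $N_j$. Given $\omega\setminus U_j$, the event $\{o\nlr U_j\}$ has probability $e^{-\sigma_j}$. Also $\sigma_j>0$ implies $o\lr U_{j+1}$. Hence, for $j<J$,
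$$
e^{-\ell}\,\P_s[0<\sigma_j\le\ell]\le\P_s[o\lr U_{j+1},\ o\nlr U_j].
$$
The events on the right are disjoint, so some $j<J$ has $\P_s[0<\sigma_j\le\ell]\le e^\ell/J\le\tau$. Fix this $j$, and write $U,N,\sigma$ for $U_j,N_j,\sigma_j$. When $\sigma=0$ we have $o\nlr U$ almost surely, so
\begin{equation}\label{err1}
\P_s[o\lr B_{2R}(v),\ \sigma\le\ell]\le\tau .
\end{equation}

{\it Step 3: the relay set.} Let $\A$ be the set of $z\in\omega\cap U$ such that $\P_s[z\nlr T\mid\omega\cap U]\le\tau$. Condition on $\omega\cap U$, which determines $\A$. Lemma \ref{lemglue}, applied to the configuration $\xi\cup(\omega\cap U)$ and the region $D\setminus U$, gives
\begin{equation}\label{err2}
\P_s[o\lr\A,\ o\nlr T]\le\tau .
\end{equation}

{\it Step 4: seeds.} Let $X$ be a maximal $1$-separated subset of $U$, and partition $U$ into Borel sets $W_x\subset B_1(x)$, $x\in X$. A ball of radius $4m$ contains at most $\chi$ points of $X$. So we can colour $X$ with $\chi$ colours in such a way that points of the same colour are more than $4m$ apart.

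For $x\in X$ let $S_x:=U\cap B_{2m}(x)$. This convex set contains $W_x$. It also contains $B_m(w_x)$, where $w_x:=v+(1-m/(2R+j))(x-v)$. We have $|w_x-v|\le9R/4$, so $B_{R+1}(w_x)\subset D$ and $|w_x-v'|\le11R/4$. If $e$ is a unit vector pointing from $w_x$ to $v'$ (arbitrary if they coincide), then $B_{R/8}(w_x+Re)\subset T$. By Lemma \ref{lemcap}, the variable
$$
Y_x:=\P_s[B_m(w_x)\nlr T\mid\omega\cap U]
$$
has mean at most $\gamma$, so $\P_s[Y_x>\tau]\le\gamma/\tau$. Note that $Y_x$ is a decreasing function of $\omega\cap U$ alone.

Now condition on a value of $\omega\setminus U$ with $\sigma>\ell$. This fixes $N$ and leaves the law of $\omega\cap U$ unchanged. Let $E_x$ be the increasing event that $S_x$ is full and $\omega$ has a point in the part of $N$ lying in $W_x$. Let $p_x$ be its conditional probability, and let $\sigma(x)\le\beta$ be the intensity measure of that part of $N$. By the Harris--FKG inequality,
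$$
p_x\ge p_0(1-e^{-\sigma(x)})\ge p_0e^{-\beta}\sigma(x),
$$
so $\sum_{x\in X}p_x\ge p_0e^{-\beta}\ell=k\chi$. As each $p_x\le1$, some set $X'\subset X$ of a single colour satisfies $k\le\sum_{x\in X'}p_x\le k+1$.

The sets $S_x$, $x\in X'$, are disjoint, so the corresponding events $E_x$ are conditionally independent. The probability that none occurs is at most $e^{-k}=\tau$. By the Harris--FKG inequality once more, the probability that $E_x\cap\{Y_x>\tau\}$ occurs for some $x\in X'$ is at most $(k+1)\gamma/\tau=\tau$.

Suppose that $E_x$ occurs and $Y_x\le\tau$, and let $z$ be a point of $\omega\cap N$ in $W_x$. Then $o\lr z$. Since $S_x$ is full, $z$ is joined within $U$ to every vertex in $B_m(w_x)$, and so $z\in\A$. We conclude that
\begin{equation}\label{err3}
\P_s[\sigma>\ell,\ o\nlr\A]\le2\tau .
\end{equation}
Adding \eqref{err1}, \eqref{err2} and \eqref{err3} bounds the probability in the lemma by $4\tau=\eta$.
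\end{proof}

\end{document}
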